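\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\gd}{\dot\gamma}
\newcommand{\vt}{\vartheta}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]

\begin{document}
\title{Averaging of isotropic submanifolds with $C^1$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that $C^1$-close isotropic submanifolds of bounded geometry in an almost-K\"ahler manifold have a canonical isotropic average which is $C^1$-close to all of them. The estimate is linear, its constants do not depend on the dimension, and no assumption on $\nabla\omega$ is needed. The construction averages Liouville vector fields. We also show that coisotropic submanifolds admit no such average, and we give an application to almost equivariant symplectomorphisms.
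\end{abstract}

\tableofcontents

\section{Introduction}

Weinstein [We] associated a center of mass to every family $\{N_g\}$ of sufficiently $C^1$-close submanifolds of a Riemannian manifold. It is $C^1$-close to each $N_g$, and its construction commutes with isometries. Zambon [Za1] showed that isotropic submanifolds of a symplectic manifold with a compatible metric have an \emph{isotropic} center of mass. His theorem is weaker than the Riemannian one in two respects: it assumes a bound on $\nabla\omega$, and it controls only the $C^0$-distance from the average to the $N_g$. He asked whether the isotropic average is $C^1$-close to the family, and whether coisotropic submanifolds can be averaged too [Za1, Sections 1 and 8].

In this paper we construct a different isotropic average, for which the full analogue of the Riemannian theorem holds. As an application we deform almost equivariant symplectomorphisms to equivariant ones. We also prove that coisotropic averaging is impossible.

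\subsection{The theorems of Weinstein and Zambon}

We use the definitions of [We]. Submanifolds are closed subsets without boundary, not necessarily compact, and are smooth unless we say otherwise. A pair $(M,N)$ is \emph{gentle} if the normal injectivity radius of $N$ is at least $1$ and if, at every point of the tube of radius $1$ about $N$, the sectional curvatures of $M$ lie in $[-1,1]$ and the injectivity radius is at least $1$.

The distance between two subspaces of equal dimension of a Euclidean space is the largest angle which a vector in one of them makes with the other. Its sine is the norm of the difference of the orthogonal projections. We put $d_0(N,N')=\sup_{x\in N'}d(x,N)$. Suppose that $N'$ lies in the tubular neighborhood of $N$ and is the exponential of a section of the normal bundle $\nu N$. Then $d_1(N,N')$ is the supremum, over $x\in N'$, of two numbers: $d(x,N)$, and the distance between $T_xN'$ and the parallel translate of $TN$ along the normal geodesic to $x$.

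Let $\{N_g\}$ be a measurable family, indexed by a probability space $G$, such that all $(M,N_g)$ are gentle and $d_1(N_g,N_h)<\e$ for all $g,h$. For $\e<\frac1{20000}$ Weinstein's average $N$ satisfies $d_1(N_g,N)<136\sqrt\e$ [We, Theorem 2.3]. Karcher and Zambon improved this to $2500\e$ [Za1, Theorem 4].

Now let $M$ be \emph{almost-K\"ahler}: $J$ is an orthogonal almost complex structure and $\omega=\la J\cdot,\cdot\ra$ is closed. To our knowledge the following is the best result on isotropic averaging so far. A Legendrian version, with the same constants and again with a $C^0$ estimate only, is proved in [Za2].

\medskip\noindent\textbf{Theorem [Za1, Theorem 1].} \emph{If the $N_g$ are isotropic, $|\nabla\omega|<1$ and $\e<\frac1{70000}$, there is an equivariantly defined isotropic submanifold $L$ with $d_0(N_g,L)<1000\e$ for all $g$.}

\subsection{Statement of the results}

\begin{Thm}[Main Theorem]\label{main}
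Let $M^m$ be an almost-K\"ahler manifold and $\{N_g^n\}$ a measurable\footnote{All we use is that the vectors $Z_g(x)$ of Section \ref{s4} are measurable in $g$ for each $x$.} family of isotropic submanifolds, indexed by a probability space $G$. Assume that every $(M,N_g)$ is gentle and that $d_1(N_g,N_h)<\e<\frac1{1000}$ for all $g,h$. Then there is a canonical smooth isotropic submanifold $L^n$ with
$$d_1(N_g,L)<250\,\e\qquad\text{and}\qquad d_0(N_g,L)<2\,\e\qquad\text{for all }g\in G.$$
The construction commutes with isometric symplectomorphisms of $M$ and is unchanged by measure preserving automorphisms of $G$.
\end{Thm}

\noindent\textbf{Remark:} The linear order is optimal, and so is the constant $2$ up to a factor of $4$. Indeed, if two parallel Lagrangian planes are at distance $\e$, every point is at distance at least $\e/2$ from one of them.

\medskip
Applying Theorem \ref{main} to the family $\{gN_0\}$ with the Haar measure gives:

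\begin{Thm}\label{group}
Let a compact Lie group $G$ act on an almost-K\"ahler manifold $M$ by isometric symplectomorphisms. Let $N_0$ be isotropic, with $(M,N_0)$ gentle and $d_1(N_0,gN_0)<\e<\frac1{1000}$ for all $g$. Then there is a $G$-invariant isotropic submanifold $L$ with $d_1(N_0,L)<250\e$ and $d_0(N_0,L)<2\e$.
\end{Thm}

Both theorems are false for coisotropic submanifolds, whatever the constants.

\begin{Thm}\label{coiso}
For every $\e>0$ there are an $8$-dimensional almost-K\"ahler manifold $M$ with $|\nabla\omega|<1$, an isometric symplectic involution $\alpha$ of $M$, and a compact coisotropic submanifold $N$ with the following properties. The pair $(M,N)$ is gentle and $d_1(N,\alpha N)<\e$, but no $\alpha$-invariant coisotropic submanifold is smoothly isotopic to $N$.
\end{Thm}

\subsection{Outline of the proof of the Main Theorem}

A vector field $Z$ is \emph{Liouville} if $d\iota_Z\omega=\omega$. Its flow satisfies $\phi_t^*\omega=e^t\omega$, so it maps isotropic submanifolds to isotropic ones. Liouville fields form an affine space, and therefore they can be averaged.

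\medskip\noindent$\bullet$ \textbf{PART I.} We attach to each $N_g$ a Liouville field $Z_g$ which vanishes on $N_g$ and points away from it. The primitive of $\omega$ given by the radial homotopy formula is not suitable for this. Its derivative involves derivatives of the curvature and of the second fundamental form, and gentleness does not control these. We use instead the final velocities of \emph{magnetic} geodesics leaving $N_g$ orthogonally. Then $\nabla Z_g$ is governed by a Jacobi equation with bounded coefficients.

\medskip\noindent$\bullet$ \textbf{PART II.} Let $\phi_t$ be the flow of $Z=\int_GZ_g$. We show that as $t\to\infty$ all the isotropic submanifolds $\phi_{-t}(N_g)$ converge to the same submanifold $K$, the \emph{skeleton} of $Z$. It is isotropic and satisfies the required estimates, but we only know it to be of class $C^1$.

\medskip\noindent$\bullet$ \textbf{PART III.} We smooth $K$ canonically, keeping it isotropic. The error made in this step is as small as we wish.

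\subsection{Structure of the paper and sources}

Section \ref{s2} contains preliminary estimates. Part I is carried out in Section \ref{s3}, Part II in Sections \ref{s4} and \ref{s5}, and Part III in Section \ref{s6}. Section \ref{s7} contains remarks and the proof of Theorem \ref{coiso}, and Section \ref{s8} contains the application.

Several ingredients are classical. The identity behind Lemma \ref{gray} is due to Gray [Gr]. The conservation law in Section \ref{s3} expresses the familiar fact that a magnetic flow preserves the twisted symplectic form. Section \ref{s5} is a quantitative version of the graph transform for normally hyperbolic invariant manifolds [Fe, HPS]. Isotropy of invariant manifolds of conformally symplectic flows is studied in [AF], and normally hyperbolic Liouville skeleta in [Ho]. Section \ref{s6} uses Whitney's description of a submanifold as a zero set, as in [We], and Moser's trick, as in [Za1]. We do not use the averaging theorems of [We] and [Za1].

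\section{Estimates in the tube about an isotropic submanifold}\label{s2}

Norms of tensors are operator norms. Where the sectional curvatures lie in $[-1,1]$ we have $|R(X,Y)Y|\le|X||Y|^2$ and $\|R(X,Y)\|\le\frac43|X||Y|$ [BK, 6.1].

\subsection{The curvature bounds $\nabla\omega$}

\begin{Lem}\label{gray}
At any point of an almost-K\"ahler manifold where the sectional curvatures lie in $[-1,1]$, we have $\|\nabla J\|\le4/\sqrt3<\frac73$.
\end{Lem}

\begin{proof}
The operator $A_X=\nabla_XJ$ is skew and anticommutes with $J$. The equation $d\omega=0$ reads
\begin{equation}\label{closed}
\la A_WY,X\ra=-\la A_YX-A_XY,W\ra .
\end{equation}
Expanding $d\omega(X,Y,W)-d\omega(X,JY,JW)+d\omega(JX,JY,W)+d\omega(JX,Y,JW)=0$ gives the standard relation $A_{JX}=-JA_X$. Differentiating it we get
$$\Phi(Y,X):=\nabla^2_{Y,JX}J+J\nabla^2_{Y,X}J=-A_{A_YX}-A_YA_X,$$
and hence $\Phi(JY,X)+J\Phi(Y,X)=-2JA_{A_YX}$. We antisymmetrize in $X$ and $Y$. With $V=A_YX-A_XY$ and $C_{Y,X}=\nabla^2_{Y,X}J-\nabla^2_{X,Y}J=[R(Y,X),J]$, the result is
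$$-2JA_V=C_{JY,JX}+JC_{JY,X}+JC_{Y,JX}-C_{Y,X}.$$
For unit $X,Y$ each term on the right has norm at most $\frac83$, so $\|A_V\|\le\frac{16}3$. Taking $W=V$ in \eqref{closed} gives $|V|^2\le\frac{16}3$. Now \eqref{closed} for arbitrary $W$ proves the lemma.
\end{proof}

\subsection{The model operators}\label{s22}

Until the end of Section \ref{s3}, $(M,N)$ is a gentle pair and $N$ is isotropic. Let $\rho$ be the distance from $N$ and $\pi$ the nearest point projection. The fibers of $\pi$ are the \emph{normal slices}. Parallel translation of $TN$ and $\nu N$ along normal geodesics defines the \emph{horizontal} and \emph{vertical} spaces. We quote three facts from [We, Corollary 3.2, Lemma 3.3, Proposition 3.7]:
\begin{itemize}
\item[(W1)] the second fundamental form of $N$ has norm at most $\frac32$;
\item[(W2)] $\|d\pi\|\le(\cos r-\frac32\sin r)^{-1}$ where $\rho<r<\frac12$;
\item[(W3)] the distance between the vertical space and the tangent space of the normal slice is at most $\rho^2/4$.
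\end{itemize}
By the bound on the injectivity radius, $N$ and the closed tubes of radius less than $1$ are complete.

Along $N$ there is an orthogonal splitting $TM=T\oplus JT\oplus S$, where $T=TN$ and $S$ is $J$-invariant. Let $P$, $P'=JPJ^{-1}$ and $P''$ be the three projections, and put
\begin{equation}\label{Lambda}
\Lambda=P'+\tfrac12P''=\tfrac12(1-P+JPJ^{-1}),\qquad \Lambda^\pm=\Lambda\mp\tfrac12JP''.
\end{equation}
We extend $P,\Lambda,\Lambda^\pm$ to the tube by parallel translation along normal geodesics. They have norm at most $1$. The operator $\Lambda$ is symmetric, it vanishes on the horizontal space, and its eigenvalues on the vertical space belong to $\{\frac12,1\}$.

\begin{Lem}\label{lip}
Where $\rho<\frac1{100}$ we have $\|\nabla P\|\le2$, $\|\nabla\Lambda\|\le3$ and $\|\nabla\Lambda^\pm\|\le6$.
\end{Lem}

\begin{proof}
Let a dot denote the derivative along a unit vector tangent to $N$. Then $\|\dot P\|\le\frac32$ by (W1), and $\|\dot J\|\le\frac73$. Since $JP''=J-JP-PJ$, we have
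$$\dot{P'}=[\dot JJ^{-1},P']+J\dot PJ^{-1},\qquad (JP'')^{\textstyle\cdot}=\big((1-P)\dot J(1-P)-P\dot JP\big)-J\dot P-\dot PJ.$$
In each formula the first term has norm at most $\|\dot J\|$, by its block form. So $\|\dot\Lambda\|\le\frac83$ and $\|\dot\Lambda^\pm\|\le\frac{16}3$.

Let $A$ be one of our operators and $c$ the bound just found for $\dot A$. A unit vector at $x$ is the value $Y(1)$ of a Jacobi field along the normal geodesic $\gamma:[0,1]\to M$ to $x$, coming from a variation through normal geodesics. By (W2), $|Y(0)|\le1.016$. Since $|Y''|\le\rho^2|Y|$, we get $\max|Y|\le1.016+\frac{\rho^2}8\max|Y|$, so $|Y|\le1.02$. Integrating $\nabla_t\nabla_YA=[R(\gd,Y),A]$ gives $\|\nabla_{Y(1)}A\|\le1.02c+0.03$.
\end{proof}

\section{The Liouville field of an isotropic submanifold}\label{s3}

The aim of this section is the following statement.

\begin{Prop}\label{liouville}
On the tube $\{\rho<\frac1{250}\}$ there is a canonical smooth Liouville field $Z_N$ with
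$$|Z_N|\le1.05\,\rho\qquad\text{and}\qquad\|\nabla Z_N-\Lambda\|\le40\,\rho.$$
\end{Prop}

Fix a sign. For $v\in\nu N$ with $\ell:=|v|<\frac1{200}$, let $\gamma=\gamma_v:[0,\frac\pi2]\to M$ be the magnetic geodesic
$$\nabla_t\gd=\pm J\gd,\qquad\gd(0)=v,$$
and put $E(v)=\gamma_v(\frac\pi2)$. The curve has constant speed $\ell$, so it stays where $\rho<\frac1{100}$.

The normal connection identifies a tangent vector to $\nu N$ at $v$ with a pair $(a,b)\in T\oplus T^\perp$. The corresponding variation field $Y$ along $\gamma$ satisfies
\begin{equation}\label{jacobi}
Y''=\pm JY'\pm(\nabla_YJ)\gd-R(Y,\gd)\gd,\qquad Y(0)=a,\quad Y'(0)=b-\mathcal S_va,
\end{equation}
where $\mathcal S_v$ is the shape operator of $N$. Also $Y(\frac\pi2)=dE(a,b)$. We identify the tangent spaces along $\gamma$ by parallel translation, write $J_0$ for $J$ at $\gamma(0)$, and set
$$u=dE(a,b),\qquad u_0=a+b\pm J_0b .$$

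\begin{Lem}\label{mag}
We have $b=\Lambda^\pm_{\gamma(0)}u_0$ and $|a|\le\sqrt2|u_0|$. Moreover
$$|u-u_0|\le9.4\,\ell\,|u_0|,\qquad|Y'(\tfrac\pi2)\mp J_0b|\le10.8\,\ell\,|u_0|.$$
In particular $|u_0|\le1.05|u|$, and $E$ is a local diffeomorphism.
\end{Lem}

\begin{proof}
Write $u_0=p+J_0c+w$ with $p,c\in T$ and $w\in S$. Solving for $a$ and $b$ gives $a=p\pm c$ and $b=J_0c+\frac12(1\mp J_0)w$. This proves the first sentence, and we may now assume $|u_0|=1$.

The field $Y_0(t)=a+\sin t\;b\pm(1-\cos t)J_0b$ solves $Y_0''=\pm J_0Y_0'$, with $Y_0(\frac\pi2)=u_0$ and $Y_0'(\frac\pi2)=\pm J_0b$. Its component in $T\oplus JT$ is $p\pm\cos t\;c+\sin t\;J_0c$, and its component in $S$ has norm at most $|w|$. Hence $|Y_0|\le\sqrt2$. Also $|Y_0'|=|b|\le1$.

The difference $W=Y-Y_0$ has $W(0)=0$ and $|W'(0)|\le\frac32\sqrt2\,\ell\le2.13\ell$. It solves
$$W''=\pm J_0W'+e,\qquad e=\pm(J-J_0)Y'\pm(\nabla_YJ)\gd-R(Y,\gd)\gd.$$
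As long as $|W|,|W'|\le0.08$ we have $|Y|\le1.5$ and $|Y'|\le1.08$, so $|e|\le(2.52t+3.51)\ell$ by Lemma \ref{gray}. Since $J_0$ is skew, it follows that
\begin{align*}
|W'(t)|&\le(2.13+3.51t+1.26t^2)\,\ell\le10.8\,\ell,\\
|W(t)|&\le(2.13t+1.755t^2+0.42t^3)\,\ell\le9.4\,\ell.
\end{align*}
Both bounds are less than $0.08$, so they hold on all of $[0,\frac\pi2]$.
\end{proof}

\begin{Lem}\label{conserved}
Any two variation fields $Y_1,Y_2$ as in \eqref{jacobi} satisfy
$$\la Y_1',Y_2\ra-\la Y_2',Y_1\ra=\pm\omega(Y_1,Y_2).$$
\end{Lem}

\begin{proof}
At $t=0$ the left side vanishes because $\mathcal S_v$ is symmetric, and the right side vanishes because $N$ is isotropic. By \eqref{jacobi} the derivative of the left side minus the right side is
$$\mp\big[(\nabla_{Y_1}\omega)(Y_2,\gd)+(\nabla_{Y_2}\omega)(\gd,Y_1)+(\nabla_{\gd}\omega)(Y_1,Y_2)\big]=\mp d\omega(Y_1,Y_2,\gd)=0.\qedhere$$
\end{proof}

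\begin{proof}[Proof of Proposition \ref{liouville}]
Let $\rho(x)<\frac1{250}$. Lift the unit speed geodesic from $\pi(x)$ to $x$ through $E$, starting at the zero vector. By Lemma \ref{mag} the velocity $(a,b)$ of the lift has $|a|\le1.5$ and $|b|\le1.05$. So the lift stays in a compact part of the domain of $E$, and it exists up to the end. Its endpoint $v(x)$ depends smoothly on $x$, with $E(v(x))=x$ and $|v(x)|\le1.05\rho(x)$. Define
$$Z^\pm(x)=\mp J\gd_{v(x)}(\tfrac\pi2),\qquad Z_N=\tfrac12(Z^++Z^-).$$
Then $|Z^\pm|\le1.05\rho$.

The covariant derivative of the vector field $x\mapsto\gd_{v(x)}(\frac\pi2)$ in the direction $u=Y(\frac\pi2)$ is $Y'(\frac\pi2)$. Since $\iota_{Z^\pm}\omega=\pm\la\gd_{v(x)}(\frac\pi2),\cdot\ra$, Lemma \ref{conserved} at $t=\frac\pi2$ says that $Z^\pm$ is Liouville.

Finally, $\nabla_uZ^\pm=\mp JY'(\frac\pi2)\mp(\nabla_uJ)\gd$, and $\|J-J_0\|\le\frac73\cdot\frac\pi2\ell\le3.7\ell$. By Lemma \ref{mag},
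$$|\nabla_uZ^\pm-b|\le(10.8+3.7)\,\ell|u_0|+\tfrac73\ell|u|.$$
By Lemmas \ref{mag} and \ref{lip},
$$|b-\Lambda^\pm_xu|\le9.4\,\ell|u_0|+6\cdot\tfrac\pi2\,\ell|u|.$$
The sum of the right sides is at most $37\ell|u|\le40\rho|u|$. Since $\Lambda=\frac12(\Lambda^++\Lambda^-)$, we are done.
\end{proof}

\section{Estimates on the averaged field}\label{s4}

We turn to the family of Theorem \ref{main}. From now on we let $\e=\sup_{g,h}d_1(N_g,N_h)<\frac1{1000}$, so that $\e$ is determined by the family. If $\e=0$ we take $L=N_g$. So we assume $\e>0$, and we will prove that $d_1(N_g,L)\le246\e$ and $d_0(N_g,L)\le\frac74\e$.

Objects attached to $N_g$ carry the index $g$. We have $|\rho_g-\rho_h|\le\e$. All the fields $Z_h=Z_{N_h}$ are defined on the open set $\Omega=\{\sup_h\rho_h<4\e\}$, which contains $\{\rho_g<3\e\}$ for every $g$. On $\Omega$ we put
$$Z=\int_GZ_h\,dh,\qquad\lambda=\iota_Z\omega .$$
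By Proposition \ref{liouville} and dominated convergence, $Z$ is a Liouville field of class $C^1$. Its flow $\phi_t$ satisfies $\phi_t^*\omega=e^t\omega$ and $\phi_t^*\lambda=e^t\lambda$.

\begin{Lem}\label{compare}
On $\Omega$ we have $\|\Lambda_g-\Lambda_h\|\le4\e+3\rho_h$. Consequently
\begin{equation}\label{Zest}
|Z_h|\le1.05(\rho_g+\e),\qquad\|\nabla Z_h-\Lambda_g\|\le43\rho_g+47\e,
\end{equation}
and the same bounds hold for $Z$.
\end{Lem}

\begin{proof}
At a point of $N_h$ we have $\|P_g-P_h\|\le\e$. There $\Lambda_g=\frac12(1-P_g+\hat JP_g\hat J^{-1})$, where $\hat J$ is the parallel translate of $J$ from $N_g$, and $\|\hat J-J\|\le\frac73\e$. So $\|\Lambda_g-\Lambda_h\|\le\frac{10}3\e$ on $N_h$. Along the geodesics normal to $N_h$ the operator $\Lambda_h$ is parallel and $\|\nabla\Lambda_g\|\le3$. This gives the first claim. The rest follows from Proposition \ref{liouville} and $\rho_h\le\rho_g+\e$.
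\end{proof}

\begin{Lem}\label{outward}
Where $\frac32\e\le\rho_g\le\frac52\e$ we have $d\rho_g(Z)\ge\e/20$.
\end{Lem}

\begin{proof}
It is enough to prove this for each $Z_h$. Let $\rho_g(x)=k\e$ and $y=\pi_g(x)$, and let $\nu$ be the unit velocity of the geodesic from $y$ to $x$.

Integrating $\nabla Z_h$ from $\pi_h(y)$ to $y$ gives a vector $w$ with $|w|\le\e$ and $|Z_h(y)-\Lambda_hw|\le20\e^2$. By Lemma \ref{compare} with $g$ and $h$ exchanged, $|Z_h(y)-\Lambda_gw|\le24\e^2$.

Put $\mu=\la\Lambda_g\nu,\nu\ra\ge\frac12$. On the vertical space $\Lambda_g^2=\frac32\Lambda_g-\frac12$. So $|\Lambda_g\nu|^2=\frac32\mu-\frac12\le\frac98\mu^2$, and $|\la\Lambda_gw,\nu\ra|\le1.07\mu\e$. Integrating \eqref{Zest} from $y$ to $x$ we obtain
$$\frac1\e\la Z_h(x),\nu\ra\ge\frac{k-1.07}2-\frac{24+47k+21.5k^2}{1000}.$$
The right side is concave in $k$, and it exceeds $\frac1{20}$ at $k=\frac32$ and at $k=\frac52$.
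\end{proof}

\section{The skeleton of the averaged field}\label{s5}

\begin{Prop}\label{skeleton}
The set $K$ of points whose forward orbit stays in $\{\rho_g\le\frac32\e\}$ does not depend on $g$. It is an isotropic submanifold of class $C^1$, the pullback of $\lambda$ to $K$ vanishes, and $d_1(N_g,K)\le245\e$ for all $g$.
\end{Prop}

We fix $g$, drop it from the notation, and put $U=\{\rho\le\frac32\e\}$. This set is complete, $Z$ is bounded on it, and $Z$ points strictly outwards along $\partial U$. So $\phi_{-t}:U\to U$ is defined for all $t\ge0$. The sets $U_t=\phi_{-t}(U)$ consist of the points whose orbit stays in $U$ during $[0,t]$. They are closed and decreasing, and $K=\bigcap_tU_t$.

Let $\vt(u)\in[0,\frac\pi2]$ be the angle between a vector $u$ and the horizontal space, and let $\vt_0=245\e$. We call $u$ \emph{flat} if $\vt(u)\le\vt_0$, and \emph{steep} if $\vt(u)\ge\frac\pi2-\vt_0$. By (W3), vectors tangent to the normal slices in $U$ are steep.

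\begin{Lem}\label{cones}
Let $u$ be a nonzero tangent vector at a point of $U_t$.
\begin{itemize}
\item[i)] If $d\phi_tu$ is flat, then $u$ is flat and $|d\phi_tu|\le e^{t/5}|u|$.
\item[ii)] If $u$ is steep, then $d\phi_tu$ is steep and $|d\phi_tu|\ge e^{t/3}|u|$.
\end{itemize}
\end{Lem}

\begin{proof}
The field $u(t)=d\phi_tu$ solves $\nabla_tu=\nabla_uZ$. The connection $D_t=\nabla_t+(2P-1)\nabla_ZP$ along the orbit preserves the metric and the horizontal and vertical spaces. By \eqref{Zest} and Lemma \ref{lip},
$$D_tu=\Lambda u+\Theta u,\qquad\|\Theta\|\le111.5\e+2\cdot2.625\e\le117\e .$$
It follows that $\dot\vt\ge\frac14\sin2\vt-117\e$ when $0<\vt<\frac\pi2$, and that
$$\tfrac12\sin^2\vt-117\e\le\tfrac d{dt}\log|u|\le\sin^2\vt+117\e .$$
Since $2\vt_0<0.49$, we have $\frac14\sin2\vt_0\ge122.5\e\,(1-0.49^2/6)>117\e$. Thus $\vt$ is strictly increasing whenever it equals $\vt_0$ or $\frac\pi2-\vt_0$. So flatness is preserved backwards in time and steepness forwards. The rates follow from $\sin^2\vt_0+117\e<\frac15$ and $\frac12\cos^2\vt_0-117\e>\frac13$.
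\end{proof}

\begin{Lem}\label{cover}
A $C^1$ local diffeomorphism $N\to N$ is a diffeomorphism if it is homotopic to the identity along paths of uniformly bounded length.
\end{Lem}

\begin{proof}
The map preserves each component, and it is proper because $N$ is complete. So it is a covering. It is onto on fundamental groups, hence it has one sheet.
\end{proof}

The $C^1$ submanifold $N^t=\phi_{-t}(N)$ is isotropic, and its tangent vectors are flat by Lemma \ref{cones}. So Lemma \ref{cover} applies to $\pi\circ\phi_{-t}|_N$. Therefore $N^t$ is the image of a $C^1$ section $q_t:N\to U$ of $\pi$.

\begin{Lem}\label{thin}
Every $x\in U_t$ satisfies $d\big(x,q_t(\pi(x))\big)\le2\e\,e^{-t/3}$.
\end{Lem}

\begin{proof}
Let $D$ be the normal slice through $x$. The compact set $D'=\phi_t(D\cap U_t)$ is the part in $U$ of a $C^1$ submanifold of dimension $m-n$, and its tangent vectors are steep. So its tangent spaces are within $\vt_0$ of the vertical spaces. Where $\rho>0$ the unit vector $\operatorname{grad}\rho$ is vertical, so the gradient of $\rho|_{D'}$ has length at least $\cos\vt_0>\frac34$.

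This gradient is continuous. By Peano's theorem there is a curve of steepest descent in $D'$ starting at $\phi_t(x)$, and it reaches $N$ after length at most $2\e$. Its image under $\phi_{-t}$ lies in $D$ and joins $x$ to $q_t(\pi(x))$. By Lemma \ref{cones} ii) this image has length at most $2\e\,e^{-t/3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{skeleton}]
For $t'\ge t$ we have $N^{t'}\subset U_t$. By Lemma \ref{thin} the sections $q_t$ converge uniformly to a section $q$, and $K=q(N)$.

We show that the convergence is locally $C^1$. For $x\in U_t$ let $H_t(x)$ be the preimage under $d\phi_t$ of the horizontal space at $\phi_t(x)$. This is a continuous field of $n$-planes on $U_t$, consisting of flat vectors. Let $t'\ge t$ and let $u\in T_xN^{t'}$ be a unit vector. Write $u=u'+u''$ with $u'\in H_t(x)$ and $u''$ vertical. Then $|u'|\le1/\cos\vt_0\le2$. Both $d\phi_tu$ and $d\phi_tu'$ are flat, so
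$$e^{t/3}|u''|\le|d\phi_tu''|\le|d\phi_tu|+|d\phi_tu'|\le3e^{t/5}.$$
Thus the sine of the distance between $T_xN^{t'}$ and $H_t(x)$ is at most $3e^{-2t/15}$.

For fixed $t$, the planes $H_t\circ q_{t'}$ converge to $H_t\circ q$ uniformly on compact sets as $t'\to\infty$. Since $t$ is arbitrary, the tangent planes of $N^{t'}$ are uniformly Cauchy over compact sets. They are uniformly transverse to the normal slices, so the differentials $dq_{t'}$ converge locally uniformly.

Therefore $K$ is $C^1$ and isotropic, and its tangent vectors are flat. This gives $d_1(N,K)\le245\e$. For a unit vector $u$ tangent to $N^t$ we have $|\lambda(u)|=e^{-t}|\lambda(d\phi_tu)|\le3\e\,e^{-4t/5}$. So $\lambda$ vanishes on $TK$.

Finally, a forward orbit which stays in $\{\rho_h\le\frac32\e\}$ stays in $\{\rho_g\le\frac52\e\}$. If $\rho_g$ ever exceeded $\frac32\e$ on it, then by Lemma \ref{outward} it would go on to exceed $\frac52\e$. So $K$ does not depend on $g$.
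\end{proof}

\section{Conclusion of the proof of the Main Theorem}\label{s6}

It remains to smooth $K$. We first describe an operation which produces a smooth isotropic submanifold from an almost linear primitive of $\omega$. Then we construct a primitive which is almost linear at a small scale about each point of $K$. We put $\eta=\e/4$.

\subsection{A local construction}

Suppose we are given a Riemannian metric and a smooth one-form $\lambda'$ such that $d\lambda'$ is symplectic. We define the following objects wherever they make sense.
\begin{itemize}
\item $Z'$ is the vector field with $\iota_{Z'}d\lambda'=\lambda'$.
\item $\Pi$ is the orthogonal projection onto the sum of those eigenspaces of the symmetric part of $\nabla Z'$ whose eigenvalues exceed $\frac14$.
\item $N'$ is the zero set of $\Pi Z'$, and $\pi'$ is the nearest point projection onto $N'$.
\item $\beta=\pi'^*\lambda'$ and $\omega_t=d\lambda'-(1-t)d\beta$. The field $X_t$ is given by $\iota_{X_t}\omega_t=-\beta$, and $\psi_t$ is its flow.
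\item $F=\psi_1\circ\pi'$.
\end{itemize}
The map $F$ is natural under diffeomorphisms. It does not change if the metric and $\lambda'$ are multiplied by the same positive constant.

By the \emph{linear model} we mean a Hermitian vector space of real dimension $m$, with an isotropic subspace $T$ and the one-form $\xi\mapsto\omega(\Lambda\xi,\cdot)$. Here $\Lambda$ is defined from $T$ by \eqref{Lambda}. This form is a primitive of $\omega$, because
\begin{equation}\label{lin}
\omega(\Lambda\xi,\zeta)+\omega(\xi,\Lambda\zeta)=\omega(\xi,\zeta).
\end{equation}
In the linear model $\Pi=1-P$, $N'=T$, $\beta=0$ and $F=P$.

\begin{Lem}\label{local}
There is $\tau=\tau(m,\eta)>0$ with the following property. Suppose that on the unit ball the metric and $\lambda'$ are $\tau$-close in $C^6$ to the linear model. Then $F$ is defined and smooth on the ball of radius $\frac14$, where it depends only on the data in the unit ball. It maps the smaller ball into a smooth isotropic submanifold of dimension $\dim T$. Moreover $d(0,F(0))\le\eta$, and $dF_0|_T$ differs by at most $\eta$ from parallel translation along the geodesic from $0$ to $F(0)$.
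\end{Lem}

\begin{proof}
``Close'' and ``small'' refer to the limit $\tau\to0$. In the model $\frac14$ is not an eigenvalue. So $\Pi$ is smooth, and $\Pi$ and $\Pi Z'$ are $C^4$-close to $1-P$ and $\Lambda\xi$. The model section $\Lambda\xi$ of the bundle $\operatorname{im}\Pi$ is transverse to zero. By the implicit function theorem, the part of $N'$ in the ball of radius $0.9$ is the graph of a smooth $C^4$-small map over a domain in $T$.

Hence $\pi'$ is smooth and $C^3$-close to $P$ on the ball of radius $\frac13$. There $\beta$, $d\beta=\pi'^*d\lambda'$ and $X_t$ are $C^2$-small. So $F$ is defined on the ball of radius $\frac14$ and is $C^1$-close to $P$, which gives the estimates.

By Moser's computation $\psi_1^*d\lambda'=\omega_0=d\lambda'-\pi'^*d\lambda'$. This form pulls back to zero on $N'$, so $\psi_1$ maps $N'$, where it is defined, to an isotropic submanifold.
\end{proof}

\subsection{An almost linear primitive of $\omega$}

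For $y\in K$ and $s>0$, to view a tensor \emph{at scale $s$ about $y$} means to pull it back to $T_yM$ by $\xi\mapsto\exp_y(s\xi)$ and to divide it by $s^2$. Its $C^k$-norms are then taken on the unit ball of $T_yM$. The linear model at $y$ is the one given by $T_yK\subset T_yM$.

\begin{Lem}\label{primitive}
For each $\tau>0$ there are a canonical function $\sigma:K\to(0,\e)$ and a canonical smooth primitive $\lambda'$ of $\omega$ on $O=\bigcup_{y\in K}B(y,\sigma(y))$ with the following property. For every $y\in K$, the metric and $\lambda'$ at scale $\sigma(y)$ about $y$ are $\tau$-close in $C^6$ to the linear model at $y$.
\end{Lem}

\begin{proof}
\emph{Step I: local primitives.} For $z\in K$ the ball $B(z,\e)$ lies in $\Omega$. Let $\Lambda_z$ be the operator \eqref{Lambda} of $T_zK$. In normal coordinates $\xi$ about $z$ put
$$\lambda_z=\int_0^1t\,\omega_{t\xi}(\xi,\cdot)\,dt+\tfrac12\,d\big(\omega_z(\Lambda_z\xi,\xi)\big).$$
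This is a smooth primitive of $\omega$ on $B(z,\e)$, and it depends continuously on $z$ together with all its derivatives. It vanishes at $z$, and by \eqref{lin} its linear part is $\omega_z(\Lambda_z\xi,\cdot)$. Define the function $f_z$ on $B(z,\e)$ by $df_z=\lambda_z-\lambda$ and $f_z(z)=0$. The differences $f_z-f_y$ are smooth.

\emph{Step II: the scale.} Let $\tau'>0$. Call $s\in(0,\e/7)$ \emph{good at $y$} if the following conditions hold for all $z=\exp_y(s\zeta)\in K\cap B(y,6s)$. The first three are understood at scale $s$ about $y$.
\begin{itemize}
\item[(a)] The metric and $\lambda_y$ are $\tau'$-close in $C^6$ to the linear model.
\item[(b)] $d(z,\cdot)^2$ is within $1$ of $|\xi-\zeta|^2$ in $C^7$.
\item[(c)] $f_z-f_y$ has $C^7$-norm at most $\tau'$.
\item[(d)] $\operatorname{vol}(K\cap B(y,6s))\le13^n\operatorname{vol}(K\cap B(y,s/2))$.
\end{itemize}
We claim that if $y_j\to y$ in $K$ and $s_j\to0$, then $s_j$ is good at $y_j$ for large $j$. This is clear for (a) and (b). It holds for (d) because $K$ is $C^1$, so that the ratio of the volumes tends to $12^n$.

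For (c), take $z_j=\exp_{y_j}(s_j\zeta_j)\in K\cap B(y_j,6s_j)$ and pass to a subsequence with $\zeta_j\to\zeta$. Then $\zeta\in T_yK=\ker\Lambda_y$. At scale $s_j$ the forms $d(f_{z_j}-f_{y_j})=\lambda_{z_j}-\lambda_{y_j}$ therefore converge in $C^\infty$ to $\omega_y(\Lambda_y(\xi-\zeta)-\Lambda_y\xi,\cdot)=0$. It remains to control the value at the center. Since $\lambda$ vanishes on $TK$, the number $(f_{z_j}-f_{y_j})(y_j)$ is the integral of $\lambda_{z_j}$ along a path in $K$ of length $O(s_j)$ from $z_j$ to $y_j$. On that path $|\lambda_{z_j}|=o(s_j)$, because $K$ is $C^1$. So the integral is $o(s_j^2)$, and the claim is proved.

Let $s_0(y)$ be the supremum of the $s$ such that every number in $(0,s]$ is good at $y$. By the claim, $s_0$ is locally bounded away from zero. Hence
$$\sigma(y)=\inf_{z\in K}\big(\tfrac12s_0(z)+\tfrac1{10}d(y,z)\big)$$
is positive and $\frac1{10}$-Lipschitz, and $\sigma(y)$ is good at $y$.

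\emph{Step III: patching.} Fix once and for all a smooth $\chi:\RR\to[0,1]$ which is $1$ on $(-\infty,4]$ and $0$ on $[9,\infty)$. For $x\in O$ put
$$\chi_z(x)=\chi\Big(\frac{d(z,x)^2}{\sigma(z)^2}\Big),\qquad f(x)=\frac{\int_K\chi_z(x)f_z(x)\,dz}{\int_K\chi_z(x)\,dz},\qquad\lambda'=\lambda+df .$$
Let $s=\sigma(y)$ and $x\in B(y,s)$. We use the Lipschitz bound on $\sigma$. If $\chi_z(x)\ne0$, then $d(y,z)<6s$ and $\sigma(z)\ge0.4s$. If $d(y,z)<s/2$, then $\chi_z(x)=1$. On $B(y,s)$ we have
$$\lambda'=\lambda_y+d(f-f_y),\qquad f-f_y=\frac{\int_K\chi_z\,(f_z-f_y)\,dz}{\int_K\chi_z\,dz}.$$
In particular $\lambda'$ is smooth.

By (b), the functions $\xi\mapsto\chi_z(\exp_ys\xi)$ are bounded in $C^7$ in terms of $m$. Divide both integrals by $\operatorname{vol}(K\cap B(y,6s))$. By (d) the denominator is then at least $13^{-n}$. So by (c), the $C^7$-norm of $f-f_y$ at scale $s$ is at most $c(m)\tau'$. Together with (a), this proves the lemma for a suitable $\tau'=\tau'(m,\tau)$.
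\end{proof}

\subsection{The end of the proof}

Take $\tau$ from Lemma \ref{local} and $\lambda'$ from Lemma \ref{primitive}. The map $F$ associated with $\lambda'$ and the metric of $M$ is defined near $K$, and we set
$$L=F(K).$$
By Lemma \ref{local}, $F|_K$ moves points by at most $\eta$, and its differential is within $\eta$ of parallel translation. So $\rho_g\le\frac32\e+\eta=\frac74\e$ on $L$. Since $\|\nabla P_g\|\le2$, the distance between $dF(T_yK)$ and the horizontal space of $N_g$ at $F(y)$ is at most
$$245\e+\arcsin\eta+\arcsin2\eta<246\e.$$
In particular this plane is transverse to the normal slice.

Let $q:N_g\to K$ be the section found in Section \ref{s5}. Lemma \ref{cover} shows that $\pi_g\circ F\circ q$ is a diffeomorphism of $N_g$. Hence $F|_K$ is a $C^1$ embedding and $L$ is the image of a section of $\pi_g$. Locally $L$ is contained in a smooth isotropic submanifold of the same dimension, so $L$ is smooth and isotropic. We have shown that $d_0(N_g,L)\le\frac74\e$ and $d_1(N_g,L)\le246\e$.

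The only choices made were the function $\chi$ and the numbers $\tau,\tau'$, and these are fixed once for each $m$ and $\e$. Everything else is determined by the almost-K\"ahler structure and the family. This gives the equivariance and completes the proof of Theorem \ref{main}.\qed

\section{Remarks on the Main Theorem}\label{s7}

\textbf{Remark 1:} \emph{What is not proved.} We do not bound the second fundamental form of $L$, so we do not claim that $(M,L)$ is gentle. The same question was raised for Weinstein's average in [We, Remark 6.1]. We have not optimized the numbers $250$ and $\frac1{1000}$.

\medskip\noindent
\textbf{Remark 2:} \emph{Coisotropic submanifolds cannot be averaged.} An equivariant average of the family $\{N,\alpha N\}$ with equal weights would be $\alpha$-invariant. Any submanifold whose $C^1$-distance from $N$ is defined is isotopic to $N$. So Theorem \ref{coiso} excludes a coisotropic version of the Main Theorem. It does not decide whether the space of coisotropic submanifolds is locally path connected, which was the motivation for the question in [Za1].

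In the example, the coisotropy condition on a one-parameter family reads $s^2=\delta^2$, and $\alpha$ exchanges the two solutions.

\begin{proof}[Proof of Theorem \ref{coiso}]
Let $Q$ be the compact quotient of $\RR^5=\{(x_1,x_2,y_1,y_2,z)\}$ by the group of maps
$$(x,y,z)\mapsto(x+k,\;y+l,\;z+j-l_1x_2+l_2x_1),\qquad k,l\in\ZZ^2,\ j\in\ZZ .$$
The form $\theta=dz+y_1dx_2-y_2dx_1$ descends to $Q$. Let $M=Q\times B$, where $B$ is the open ball of radius $2$ in $\RR^3=\{(s,p_1,p_2)\}$. For $\delta\in[0,1]$ put
\begin{align*}
\omega_\delta&=dy_1\wedge dy_2+\delta^2dx_1\wedge dx_2+d(s\theta+p_1dx_1+p_2dx_2)\\
&=ds\wedge\theta+dp_1\wedge dx_1+\big(dp_2+(\delta^2-s^2)dx_1\big)\wedge dx_2\\
&\qquad+(dy_1+s\,dx_1)\wedge(dy_2+s\,dx_2).
\end{align*}
The first expression shows that $\omega_\delta$ is closed. The eight one-forms in the second are a coframe, and declaring it orthonormal makes $M$ almost-K\"ahler. The involution
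$$\alpha(x,y,z,s,p)=(x,-y,-z,-s,p)$$
descends to $M$ and preserves $\omega_\delta$ and the metric.

On $N=Q\times\{(\delta,0,0)\}$ the form $\omega_\delta$ restricts to $(dy_1+\delta dx_1)\wedge(dy_2+\delta dx_2)$. Its kernel has dimension $3=\operatorname{codim}N$, so $N$ is coisotropic. Multiply the metrics and the forms by one large constant $c$. By compactness we can arrange that $(M,N)$ is gentle and $|\nabla\omega|<1$ for all $\delta\in[0,1]$. As $\delta\to0$ we have $d_1(N,\alpha N)\to0$. Fix $\delta>0$ for which this distance is less than $\e$.

Suppose that $N'$ is coisotropic, $\alpha$-invariant and isotopic to $N$. Its inclusion in $M$ is a homotopy equivalence, so its preimage $\tilde N'$ in $\RR^5\times B$ is contractible. The formula for $\alpha$ defines an involution of $\tilde N'$, whose fixed set is the manifold $\tilde\Sigma=\tilde N'\cap\{y=0,\,z=s=0\}$. By Smith's theorem [Br, Chapter III], the fixed set of a smooth involution of a contractible manifold has the mod $2$ homology of a point.

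The translations in $x$ give a free action of $\ZZ^2$ on $\tilde\Sigma$, whose quotient is a compact submanifold $\Sigma\subset N'$. Since $\tilde\Sigma$ is acyclic mod $2$, the manifold $\Sigma$ has the mod $2$ homology of $\RR^2/\ZZ^2$. So $\Sigma$ is a surface. Then $\tilde\Sigma$ is a plane, $\Sigma$ is a torus, and $x:\Sigma\to\RR^2/\ZZ^2$ has degree $\pm1$. The first expression for $\omega_\delta$ gives
$$\int_\Sigma c\,\omega_\delta=\pm c\,\delta^2\ne0 .$$

On the other hand, at a point of $\Sigma$ the two eigenspaces of $d\alpha$ are four-dimensional, symplectic and symplectically orthogonal. The coisotropic space $TN'$ is the sum of its intersections with them, so each intersection is coisotropic in its eigenspace. One of the intersections is $T\Sigma$. It has dimension $2$, so it is Lagrangian in its eigenspace. Thus $\omega_\delta$ vanishes on $\Sigma$, a contradiction.
\end{proof}

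\section{An application to almost equivariant symplectomorphisms}\label{s8}

The following application was proposed in the introduction of [Za1] and left open there for lack of a $C^1$ estimate. A related qualitative statement, for $C^2$-close actions, is [MMZ, Theorem 2.5].

Let a compact Lie group $G$ act by isometric symplectomorphisms on compact almost-K\"ahler manifolds $M_1$ and $M_2$. Give $M=M_1\times M_2$ the product metric, the form $\omega_1\oplus(-\omega_2)$ and the diagonal action.

\begin{Cor}
Let $\varphi:M_1\to M_2$ be a symplectomorphism with $\|d\varphi^{\pm1}\|\le k$, and let $\Gamma$ be its graph. Assume that $(M,\Gamma)$ is gentle and that $d_1(\Gamma,g\Gamma)<\e<\frac1{1000k}$ for all $g\in G$. Then there is a $G$-equivariant symplectomorphism $M_1\to M_2$ whose graph $L$ satisfies $d_1(\Gamma,L)<250\e$.
\end{Cor}

\begin{proof}
Since $k\ge1$, Theorem \ref{group} gives an invariant Lagrangian submanifold $L$ with $d_1(\Gamma,L)<250\e$. Every tangent vector of $\Gamma$ makes an angle of at least $\arctan\frac1k>250\e$ with both $TM_1$ and $TM_2$. These two distributions are parallel, so $L$ is transverse to both. Hence the projections $L\to M_i$ are coverings. They are homotopy equivalences, because $L$ is isotopic to $\Gamma$, and so they are diffeomorphisms. Thus $L$ is the graph of a diffeomorphism. This map is symplectic because $L$ is Lagrangian, and equivariant because $L$ is invariant.
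\end{proof}

\end{document}
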